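\documentclass[11pt]{article}
\usepackage[top=28mm,bottom=28mm,left=30mm,right=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{fact}{Fact}[section]
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Frob}{\mathrm{Frob}}

\title{Definable Sets in Pseudofinite Difference Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify ultraproducts of finite fields with an arbitrary automorphism $\sigma$ by the height $h$ of the simplest relation between $\sigma$ and the Frobenius map. If $h$ is finite, the theory is supersimple. Otherwise it is undecidable and has the strict order property and TP2, so no pseudofinite difference field with a transformally transcendental element is tame. For infinite $h$ we determine all definable sets, provided that the characteristic does not exceed the order of $\sigma$; this covers every ultraproduct of positive characteristic. If the size of the field is bounded by a finite tower of exponentials in $h$, the definable sets are exactly those of bounded arithmetic. If not, they are described by relative algebraic closures of tower-bounded degree, as in the theorem of Ax.
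\end{abstract}

\section{Introduction}

The first-order properties of finite fields are well understood. Ax \cite{Ax} proved that their theory is decidable. The type of a tuple in a pseudofinite field is determined by the relative algebraic closure of the field it generates \cite{Ax,Kiefe}, and the sizes of definable sets were computed in \cite{CDM}. The picture is equally complete for the Frobenius map on the algebraic closure of a finite field. Hrushovski \cite{Hr} showed that its limit theory is ACFA, the supersimple theory studied in \cite{CH}.

Much less is known about finite fields with an automorphism $\sigma$. Ryten \cite{Ryten} treated classes in which a fixed power of $\sigma$ is a fixed power of Frobenius. Their ultraproducts are definable in models of ACFA and hence are tame, but they have no transformally transcendental elements.

Zou \cite{Zou} introduced a class $\mathcal S$ of ultraproducts that do have such elements. They are built from the fields $(\mathbb F_{p^k},\Frob_p)$ with $k$ very large compared with $p$. She proved that coarse dimension is integer-valued and definable in $\mathcal S$. She also proved that the theories are wild, because the fixed field is infinite but logarithmically small. She left three problems.
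\begin{itemize}
\item Is some pseudofinite difference field with transformally transcendental elements tame, or decidable? In particular, what happens when the fixed field is finite?
\item Can the definable sets be described, at least up to sets of coarse dimension zero?
\item Does coarse dimension agree with transformal transcendence degree on all types?
\end{itemize}
Hils, Hrushovski, Ye and Zou \cite{HHYZ} proved the last statement for quantifier-free types, when $\sigma$ is a Frobenius power that is small compared with the field. They suggested that there might be a full theory relative to the arithmetic of $\Fp$.

This paper answers the three questions, and in the first two we do not assume that $\sigma$ is a small power of Frobenius. Let $(F,\sigma)$ be an ultraproduct of finite difference fields, with internal characteristic $p$. Its \emph{height} $h$ is the least value of $\max(|a|,p^{|b|})$ over the non-trivial relations $\sigma^a=\Frob_p^b$. A non-standard integer is \emph{small} if it is bounded by a tower of exponentials of standard length over $h$.

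We first prove that $(F,\sigma)$ is supersimple if $h$ is finite, and that otherwise it is undecidable and has the strict order property and TP2 (Theorem \ref{thm-dich}). Thus the periodic fields, which are essentially those of Ryten, are the only tame ones.

Now suppose that $h$ is infinite and that $p$ is at most the order of $\sigma$. The second condition is automatic in positive characteristic, and it holds in $\mathcal S$. We determine all definable sets, and there are exactly two possibilities.
\begin{itemize}
\item If $|F|$ is small, then $(F,\sigma)$ is interdefinable, with parameters, with the arithmetic of the interval $[0,|F|)$ (Theorem \ref{thm-small}). This is the typical case. For instance, one formula defines a linear order on $\mathbb F_{2^k}$ from almost every automorphism.
\item If $|F|$ is not small, then a set is definable if and only if membership in it is determined by a relative algebraic closure of small degree (Theorem \ref{thm-large}). In this case no linear order on $F$ is definable.
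\end{itemize}
For the fields $(\mathbb F_{p^k},\Frob_p)$ with $k$ large this gives complete elementary invariants (Theorem \ref{thm-inv}), and so a theory of the kind suggested in \cite{HHYZ}. It also identifies coarse dimension on all types in $\mathcal S$, where it differs from transformal transcendence degree (Corollary \ref{cor-dim}).

When the fixed field is finite, it is not evident that any infinite definable set is small. We obtain such sets as kernels of trinomials $\sigma(y)-\alpha y^p-\beta y$, which we construct from Drinfeld modules. These trinomials were studied by other methods in \cite{MM,SZ}, and Drinfeld modules have been used to construct rank-metric codes \cite{MP}. The curve in our construction is modelled on the spectral curve of a dimer model \cite{KO}. We then enlarge small sets by taking linear spans, which are definable through the trace form. Power sums over subspaces, in the style of Carlitz, turn spans into arbitrary polynomials. The elimination of quantifiers follows the plan of Ax, with explicit bounds and a twisted point count.

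Section \ref{sec2} proves the dichotomy between tame and wild fields. Sections \ref{sec3} and \ref{sec4} describe the definable sets in small and in large fields. Section \ref{sec5} returns to the class $\mathcal S$.

\medskip
\noindent\emph{Notations:} A pseudofinite difference field is an infinite ultraproduct $(F,\sigma)$ of finite difference fields over a countable index set. We write it as $(\mathbb F_{p^k},\phi^m)$, where $p$, $k$ and $0\le m<k$ may be non-standard and $\phi(x)=x^p$. The order of $\sigma$ is $n$ and its fixed field is $F_0$. The trace from $F$ to $\Fp$ is $\Tr$, and $\Omega$ is the ultraproduct of the algebraic closures. Sets, maps, polynomials, sums and varieties are internal, and facts about finite fields are applied through \L o\'s's theorem. \emph{Definable} means definable by a standard formula of difference rings, with parameters. We put $\exp_0(x)=x$ and $\exp_{j+1}(x)=2^{\exp_j(x)}$. In $([0,N),+,\times)$ the operations are regarded as ternary relations.

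\section{Tame and wild pseudofinite difference fields}\label{sec2}

In this section we show that a field of infinite height has definable sets of every small size up to $k/2$, and that all relations on such sets can be coded. We start with the height.

\begin{definition}
The \emph{height} of $(F,\sigma)$ is
$$h=\min\{\max(|a|,p^{|b|}):(a,b)\neq(0,0),\ \sigma^a=\phi^b\text{ on }F\}.$$
An integer $N$ is \emph{small} if $|N|\le\exp_j(h)$ for some standard $j$. A set is small if its cardinality is small.
\end{definition}

We have $h\le n\le k$, and $p\le n$ implies $p\le h$. By \cite[p.~201, Lemma II]{Cohn} and saturation, $h$ is infinite if and only if $F$ has a transformally transcendental element.

\begin{lemma}\label{lem-rel}
Suppose $|F|>h$. There is a relation $\sigma^a=\phi^b$ with $1\le a\le h$ and $p^{|b|}\le h$. Moreover, there are small integers $u,v$, small multiples $b_1,b_2$ of $b$, and an integer $e$ such that $\tau=\phi^e$ satisfies
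$$\phi^k=\tau^a\phi^{-b_1}\text{ on }\Omega,\qquad \tau=\sigma^u\text{ on }F,\qquad \sigma=\tau^v\phi^{b_2}\text{ on }F.$$
\end{lemma}
\begin{proof}
Take a relation of height $h$ with $a\ge0$ minimal. Then $a\neq0$, as $|F|>h$. Write $am-b=vk$, so that $|v|\le a+|b|$. A common factor of $a$ and $v$ divides $b$ and could be cancelled, so $\gcd(a,v)=1$. Choose $1\le u\le a$ and $w$ with $uv-wa=1$, and put $e=um-wk$. Then $ae=k+ub$ and $ve=m+wb$. Take $b_1=ub$ and $b_2=-wb$.
\end{proof}

\subsection{Coding}

\begin{lemma}\label{lem-interp}
Suppose $n\geq2$. The subsets of $F_0$ of size at most $n$, and the functions from such sets to $F_0$, are uniformly definable.
\end{lemma}
\begin{proof}
Let $\Tr_0$ be the trace from $F$ to $F_0$, and fix $\beta_0$ with $\Tr_0(\beta_0)=1$. For $c\in F_0$ we have $\Tr_0(x)=c$ if and only if $x-c\beta_0\in(\sigma-1)F$. Hence $\Tr_0$ is definable.

Let $\theta$ generate $F$ over $F_0$, with minimal polynomial $f$. The map
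$$z\mapsto f(T)\sum_{i<n}\frac{\sigma^i(z)}{T-\sigma^i(\theta)}$$
is an $F_0$-linear injection into the polynomials over $F_0$ of degree less than $n$, so it is a bijection. Therefore the functions $t\mapsto\Tr_0(z/(t-\theta))$ on $F_0$ are all the $g/f$ with $\deg g<n$. They take arbitrary values at $n$ given points, and every set of size less than $n$ is the zero set of one of them. A set of size $n$ is a union of two such sets.
\end{proof}

\begin{lemma}\label{lem-trace}
Suppose $p\le n$. Then $\Fp$, $\Tr$ and $\phi$ are definable. The $\Fp$-spans of the members of a uniformly definable family are uniformly definable.
\end{lemma}
\begin{proof}
By Lemma \ref{lem-interp}, $\Fp$ is definable and we can quantify over functions $\Fp\to F_0$. For $x\in F_0$ we have $x^p=xg(-1)$, where $g(0)=1$ and $g(t+1)=xg(t)$ for $t\neq-1$. So $\phi$ is definable on $F_0$. The trace from $F_0$ to $\Fp$ has kernel $(\phi-1)F_0$, so it is definable in the same way as $\Tr_0$. Hence $\Tr$ is definable.

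For $x\notin\Fp$, the element $y=-1/(x^p-x)=\sum_{t\in\Fp}1/(x-t)$ is characterised by
$$\Tr(zy)=\sum_{t\in\Fp}\Tr(z/(x-t))\quad\text{for all }z.$$
The sum on the right is definable, by quantifying over its sequence of partial sums. So $\phi$ is definable on $F$.

Finally, $y$ lies in the span of $A$ if and only if $\Tr(zy)=0$ whenever $\Tr(zA)=0$.
\end{proof}

\begin{lemma}\label{lem-code}
Let $A\subseteq F$ have size $N\le k/2$. There is $\theta\in F\setminus A$ such that the elements $1/(\theta-x)$, $x\in A$, are linearly independent over $\Fp$. Every function $A\to\Fp$ then has the form $x\mapsto\Tr(z/(\theta-x))$. If $N^l\le k/2$, every subset of $A^l$ is cut out of $A^l$ by a condition
$$\Tr\big(z/(\theta-\eta_1x_1-\dots-\eta_lx_l)\big)=0$$
for some $z,\theta,\eta_1,\dots,\eta_l\in F$.
\end{lemma}
\begin{proof}
A non-trivial linear relation holds for at most $N-1$ values of $\theta$. So at most $N+(p^N-1)(N-1)<p^{2N}\le|F|$ values are excluded. The second statement follows because the trace form is non-degenerate. For the last one, a linear form that is injective on $A^l$ exists whenever $N^{2l}<|F|$, and we apply the second statement to its image.
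\end{proof}

\subsection{Trinomials with many roots}

We use the following standard properties of Drinfeld modules of rank one.

\begin{fact}\label{fact-drin}(\cite{Dr}; \cite[Chapters 4 and 7]{Goss})
Let $A$ be the ring of functions regular outside a place $\infty$ in a global function field with constant field $\Fp$, and let $\mathfrak p$ be a maximal ideal of $A$. There is a ring homomorphism $f\mapsto\rho_f$ from $A$ to the ring of additive polynomials $\sum c_i\phi^i$ over $\overline{\mathbb F}_p$ with the following properties.
\begin{itemize}
\item For $f\ne0$, the largest and the least $i$ occurring in $\rho_f$ are $\dim_{\Fp}A/fA$ and $v_{\mathfrak p}(f)\deg\mathfrak p$.
\item If $I$ is a non-zero ideal prime to $\mathfrak p$, the $\rho_f$ with $f\in I$ have exactly $|A/I|$ common zeros.
\end{itemize}
\end{fact}

Let $\Lambda=\{(u,v)\in\mathbb Z^2:u+vm\equiv0\bmod k\}$ be the lattice of relations $\phi^u\sigma^v=\mathrm{id}$. Let $\lambda$ be the Euclidean length of its shortest non-zero vector. Note that $h\le p^\lambda$.

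\begin{lemma}\label{lem-trin}
For every integer $r$ with $1\le r\le\lambda/24$ there are $\alpha,\beta\in F$ such that the equation $\sigma(y)=\alpha y^p+\beta y$ has exactly $p^r$ solutions in $F$.
\end{lemma}
\begin{proof}
We work with a finite field $F$. Note that $m\ne0$. We first construct a curve in the torus with coordinate ring $\Fp[\Lambda]$. Write $X^\xi$ for the monomials and $\mathfrak m$ for the ideal of the identity element.

Let $\Delta$ be the triangle with vertices $(0,0),(k,0),(0,k)$. Its edges $v=0$, $u=0$ and $u+v=k$ have lattice lengths $1$, $g=\gcd(m,k)$ and $g'=\gcd(m-1,k)$ with respect to $\Lambda$. We choose $P\in\Fp[\Lambda]$ supported in $\Delta$ as follows.

On the last two edges, take irreducible polynomials of degrees $g$ and $g'$ with non-zero constant terms, scaled to agree at $(0,k)$. Then all three vertex coefficients are non-zero, and all three edge polynomials are irreducible.

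For the interior, take a reduced basis $\xi_1,\xi_2$ of $\Lambda$, so that $|\xi_1|\le|\xi_2|\le2k/\lambda$. Take $\xi_0\in\Lambda$ within distance $|\xi_2|$ of the incentre of $\Delta$. The inradius exceeds $k/4$, and $(2r+1)|\xi_2|\le k/4$. Hence the points $\xi_0+i\xi_1+j\xi_2$ with $0\le i,j\le r$ are interior to $\Delta$. Their monomials span $\Fp[\Lambda]/\mathfrak m^{r+1}$, so we can choose the interior coefficients to make
$$P\equiv(X^{\xi_1}-1)^r\pmod{\mathfrak m^{r+1}}.$$
Thus the curve $C:P=0$ has multiplicity exactly $r$ at the identity.

The Newton polygon of a factor of $P$ is a Minkowski summand of $\Delta$, hence a homothetic lattice triangle or a point. As one edge of $\Delta$ has lattice length one, $P$ is absolutely irreducible.

Consider the closure of $C$ in the toric surface of $\Delta$. It avoids the fixed points of the torus, and it meets each boundary divisor transversally at the roots of the edge polynomial. So the function field of $C$ has exactly three places $\mathfrak q,\mathfrak p,\infty$ centred outside the torus, of degrees $1,g,g'$. Their valuations on monomials are the primitive inner normals of the edges, which gives
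$$\operatorname{div}X^{(u,v)}=v\,\mathfrak q+\frac ug\,\mathfrak p-\frac{u+v}{g'}\,\infty.$$

Let $A$ be the ring of functions regular outside $\infty$, and take $\rho$ from Fact \ref{fact-drin}. The functions $z=X^{(k,0)}$ and $w=X^{(k-m,1)}$ lie in $A$. By their divisors, $\rho_z=c\phi^k$ for some $c\neq0$. After conjugating $\rho$ by a scalar, we may assume $\rho_z=\phi^k$. Then every $\rho_f$ commutes with $\phi^k$ and so has coefficients in $F$. The divisor of $w$ now gives
$$\rho_w=(\alpha\phi+\beta)\phi^{k-m}\quad\text{with }\alpha,\beta\in F.$$

The ideal $I=(z-1,w-1)$ of $A$ is prime to $\mathfrak p$ and $\mathfrak q$. Since $(k,0)$ and $(k-m,1)$ form a basis of $\Lambda$, the elements $z-1$ and $w-1$ generate $\mathfrak m$. So $\dim A/I$ is the colength of $\mathfrak m$ in the normalisation of $C$, which is the multiplicity $r$. Hence exactly $p^r$ elements $x$ satisfy $\rho_z(x)=x$ and $\rho_w(x)=x$. These conditions say that $x\in F$ and $(\alpha\phi+\beta)(\sigma^{-1}x)=x$. Put $y=\sigma^{-1}x$.
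\end{proof}

\subsection{The dichotomy}

\begin{lemma}\label{lem-sizes}
Suppose $h$ is infinite and $p\le n$. For every small $N\le k/2$ there are a definable subset of $F$ of size $N$ and a definable $\Fp$-subspace of dimension $N$.
\end{lemma}
\begin{proof}
Call $N\le k/2$ \emph{attained} if some definable subset of $F$ has size $N$. By Lemma \ref{lem-interp}, every $M\le\min(p,k/2)$ is attained. Suppose $N$ is attained by $A$. By Lemmas \ref{lem-trace} and \ref{lem-code}, every $M\le N$ is attained and is the dimension of a definable subspace. Moreover, every $M\le\min(N^2,k/2)$ is attained. Indeed, $A^2$ has a subset of size $M$ that is a union of two rectangles, and we take its image under a linear form injective on $A^2$.

Now suppose that there are definable subspaces of all dimensions up to $r$, and let $p\le M\le\min(p^r,k/2)$. Choose $r'$ with $p^{r'}\le M<p^{r'+1}$. Then $p^{r'}$ is attained and $M\le p^{2r'}$, so $M$ is attained.

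By Lemma \ref{lem-trin} this applies to $r=\lfloor\lambda/24\rfloor$. Since $h\le p^\lambda\le\max(p,p^r)^{48}$, repeated squaring shows that every $M\le\min(h,k/2)$ is attained. It also applies to $r=N$ for any attained $N$, so that every $M\le\min(2^N,k/2)$ is then attained. The lemma follows by iterating this a standard number of times.
\end{proof}

\begin{theorem}\label{thm-dich}
Let $(F,\sigma)$ be any pseudofinite difference field.
\begin{enumerate}
\item If $h$ is finite, its theory is supersimple of finite rank.
\item If $h$ is infinite, there is an infinite definable set on which all internal ternary relations are uniformly definable. In particular, $(F,\sigma)$ defines $([0,N),+,\times)$ for some infinite $N$, and its theory is undecidable and has the strict order property and TP2.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) This is Ryten's argument. The small integers of Lemma \ref{lem-rel} are standard, and either $p$ is standard or $b=b_1=b_2=0$. As $p^e=(|F|p^{b_1})^{1/a}$ is infinite, $(\Omega,\tau)$ is a model of ACFA by \cite{Hr}. In it $F$ is defined by $\tau^a(x)=\phi^{b_1}(x)$, and $\sigma=\tau^v\phi^{b_2}$ is definable. Since ACFA is supersimple and this equation has finite SU-rank \cite{CH}, the claim follows.

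(2) Let $N=\lfloor(h/2)^{1/3}\rfloor$. If $p\le n$, take a definable set $A$ of size $N$ and apply Lemma \ref{lem-code}. If $p>n$, take $A=\{0,\dots,N-1\}\subseteq F_0$. The form $x_1+Nx_2+N^2x_3$ is injective on $A^3$ and $N^3\le n$, so Lemma \ref{lem-interp} applies. This proves the first assertion.

We conclude much as in \cite[Corollary 4.2]{Zou}. Chains of subsets of $A$ give the strict order property. For standard $r$, identify $r^r$ elements of $A$ with the functions $\eta:\{1,\dots,r\}\to\{1,\dots,r\}$. The sets $\{\eta:\eta(i)=j\}$ then witness TP2.

Finally, there are formulas whose instances define a set with a binary relation, such that every finite structure of this kind occurs. All instances are hyperfinite. So a sentence holds in all finite structures with one binary relation if and only if it holds in all non-empty instances. The latter is expressed by a sentence of difference rings, and Trakhtenbrot's theorem gives undecidability.
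\end{proof}

\section{Definable sets in small fields}\label{sec3}

When $|F|$ is small, the sets of the previous section are large enough to carry the digits of every element of $F$. We recall what we need about bounded arithmetic.

\begin{fact}\label{fact-ar}
\begin{enumerate}
\item Every relation on $\mathbb N$ that is decidable in logarithmic space is $\Delta_0$, and every $\Delta_0$ relation is uniformly definable in the structures $([0,N),+,\times)$. For standard $c$, these structures uniformly interpret $([0,N^c),+,\times)$ on $c$-tuples. See \cite[V.2]{HP}.
\item Written in binary, every $\Delta_0$ relation is definable in monadic second-order logic with addition on the positions \cite{Wr,MO}.
\item Iterated multiplication and division with remainder, of integers and of integer polynomials, can be computed in logarithmic space \cite{HAB}.
\end{enumerate}
\end{fact}

Fix a generator $\theta$ of $F$ over $\Fp$. Define a bijection $\gamma:F\to[0,|F|)$ by
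$$\gamma\Big(\sum_{i<k}c_i\theta^i\Big)=\sum_{i<k}c_ip^i,\qquad 0\le c_i<p.$$

\begin{theorem}\label{thm-small}
Suppose $h$ is infinite, $p\le n$, and $|F|$ is small. A set $X\subseteq F^l$ is definable in $(F,\sigma)$ if and only if $\gamma(X)$ is definable, with parameters, in $\mathcal N=([0,|F|),+,\times)$.
\end{theorem}
\begin{proof}
Take as parameters $p$, $k$, the minimal polynomial of $\theta$, and $\gamma(\sigma\theta)$. Since $\sigma(g(\theta))=g(\sigma\theta)$, the operations of $(F,\sigma)$ are computed in these coordinates by base conversion and by multiplication and division of polynomials. By Fact \ref{fact-ar} they are definable in $\mathcal N$. This proves one direction.

For the other, we interpret an initial segment $\mathcal N^*$ of arithmetic in $(F,\sigma)$ and show that $\gamma:F\to\mathcal N^*$ is definable.

\emph{The interpretation.} By Lemma \ref{lem-sizes} there is a definable set $I$ of size $N=\lfloor k^{1/4}\rfloor$. Fix a bijection $\nu:I\to[0,N)$. By Lemma \ref{lem-code}, addition and multiplication pull back to definable relations on $I$. So tuples from $I$ represent the integers below $N^c$ with their arithmetic, for any standard $c$. We call these integers \emph{indices}.

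Let $L=\lfloor k/2\rfloor$. Using a linear form injective on $I^5$ and Lemma \ref{lem-code}, we get a definable linearly independent family $(w_i)_{i<L}$. Every function $[0,L)\to\Fp$ has the form $i\mapsto\Tr(zw_i)$. Hence we can quantify over functions $[0,cL)\to\Fp$ for any standard $c$.

In particular, reduction modulo $p$ is definable on $[0,3L)$. As $p\le k$, it identifies $\Fp$ with the indices below $p$. Reading $\lfloor\log_2p\rfloor$ bits from each value of a function, we can now quantify over all sets of indices below $c\log_2|F|$. By Fact \ref{fact-ar}, this interprets a copy $\mathcal N^*$ of $([0,|F|^4),+,\times)$.

\emph{An injection into $\mathcal N^*$.} Let $V$ be the span of the $w_i$, so that $|V|^3>|F|$. For each $x\ne0$, the proportion of triples $(\eta_1,\eta_2,\eta_3)\in F^3$ with $\Tr(\eta_jxV)=0$ for all $j$ is $|V|^{-3}$. So we can fix a triple for which no such $x$ exists. Let $\beta(x)$ be the integer whose binary expansion lists the $3L$ values $\Tr(\eta_jw_ix)$, using $\lceil\log_2p\rceil$ bits for each. Then $\beta:F\to\mathcal N^*$ is a definable injection.

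\emph{Comparing $\beta$ and $\gamma$.} We claim that $\beta\gamma^{-1}$ is definable in $\mathcal N$. The bits of $\beta(x)$ are definable in $(F,\sigma)$ from $x$ and the tuple representing their position. By the first direction, it therefore suffices to define $\nu\gamma^{-1}:\gamma(I)\to[0,N)$ in $\mathcal N$.

The product of the differences of distinct elements of $\gamma(I)$ is less than $|F|^{N^2}$ in absolute value. So these elements are distinct modulo some prime below $k^3$. The list of their residues, in the order given by $\nu$, has $O(N\log k)$ bits. It is therefore coded by one parameter of $\mathcal N$, and the claim follows.

Thus $\beta\gamma^{-1}$ is definable in $\mathcal N^*$, and $\gamma=(\beta\gamma^{-1})^{-1}\circ\beta$ is a definable map $F\to\mathcal N^*$. It pulls back every definable set of $\mathcal N$ to a definable set of $(F,\sigma)$.
\end{proof}

\begin{corollary}
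For each prime $p$ there is a formula with the following property. For all but $O(\log^3k)$ of the $k$ automorphisms $\sigma$ of $\mathbb F_{p^k}$, some instance of it defines a linear order on $(\mathbb F_{p^k},\sigma)$.
\end{corollary}
\begin{proof}
A congruence $am\equiv b\pmod k$ with $a\ne0$ has at most $|a|$ solutions $m$. Hence $h>\log_2k$ for all but $O(\log^3k)$ automorphisms. Theorem \ref{thm-small} applies to every infinite ultraproduct of these fields. By compactness, finitely many formulas suffice for all large $k$, and they can be merged using extra parameters.
\end{proof}

\section{Definable sets in large fields}\label{sec4}

Throughout this section $p$ is small and $|F|$ is not, so $k$ is not small either. We say that a difference polynomial has \emph{size at most $D$} if its order and degree are at most $D$.

\begin{definition}
Let $x$ be a finite tuple from $F$. Let $R_D(x)$ be the set of roots in $F$ of the non-zero polynomials $f(x,T)\in F[T]$. Here $f(X,T)$ ranges over the difference polynomials over $\Fp$ of size at most $D$ in which $\sigma$ is not applied to $T$.

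Write $x\sim_Dx'$ if there is a bijection $R_D(x)\to R_D(x')$ that takes $x$ to $x'$ and preserves, in both directions, all difference equations over $\Fp$ of size at most $D$.
\end{definition}

For small $D\geq1$ the set $R_D(x)$ is small, and $\sim_D$ has a small number of classes. The set $R_D(x)$ is a truncation of the relative algebraic closure of the difference field generated by $x$.

\begin{theorem}\label{thm-large}
Suppose $h$ is infinite, $p\le n$, and $|F|$ is not small.
\begin{enumerate}
\item An internal set $X\subseteq F^l$ is definable if and only if, for some finite tuple $c$ and some small $D$, it is a union of classes of the relation $xc\sim_Dx'c$. If $X$ is defined over $c$, then this $c$ can be used.
\item Let $a$ be as in Lemma \ref{lem-rel}. A definable subset of $F$ is either small or has at least $|F|^{1/a}/D$ elements for some small $D$. In particular, no linear order on $F$ is definable.
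\end{enumerate}
\end{theorem}

The next two subsections prove the two directions of (1).

\subsection{Polynomials of small size}

For $B\subseteq F$, let $\Gamma(B)$ be the $\Fp$-span of all $xy/z$ with $x,y,z\in B\cup\{1\}$ and $z\ne0$. If $p\le n$, then $\Gamma$ takes uniformly definable families of small sets to such families, by Lemma \ref{lem-trace}. Although $\Gamma$ multiplies only two elements at a time, a bounded number of iterations produces long products.

\begin{lemma}\label{lem-gamma}
There is an absolute constant $\kappa$ with the following property. Let $U\subseteq F$ be an $\Fp$-subspace and let $B\subseteq F$. Then $\Gamma^\kappa(U\cup B)$ contains
\begin{enumerate}
\item $y^{p^j}$, for all $y\in B$ and $j\le\dim U$;
\item $(y_0\cdots y_{s-1})^{p^{s-1}}$, for all $y_0,\dots,y_{s-1}\in B$ with $2s\le\dim U$.
\end{enumerate}
\end{lemma}
\begin{proof}
Each expression below is reached by a bounded number of applications of $\Gamma$.

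(1) Let $V\subseteq U$ be a subspace of dimension $j\ge1$. Write
$$P(X)=\prod_{t\in V}(X-t)=\sum_{i\le j}c_iX^{p^i},$$
so that $c_0\ne0$ and $c_j=1$. Then $\sum_{t\in V}1/(X-t)=c_0/P(X)$. Expanding at infinity gives
\begin{equation}\label{eq-sums}
\sum_{t\in V}t^i=0\quad(0\le i<|V|-1),\qquad\sum_{t\in V}t^{|V|-1}=c_0.
\end{equation}
The element $E(y)=P(y)/c_0$ is either $0$ or the inverse of $\sum_{t\in V}1/(y-t)$. By (\ref{eq-sums}),
$$\sum_{t\in V\setminus\{0\}}t^{-1}E(ty)=c_0^{-1}\sum_{i\le j}c_iy^{p^i}\sum_{t\in V\setminus\{0\}}t^{p^i-1}=y^{p^j}-y.$$

(2) Let $J=\{0,\dots,s-1\}\times\{1,\dots,p-1\}$, and write $j(\iota)$ for the first coordinate of $\iota\in J$. We have $y^{p^s-1}=\prod_{\iota\in J}y^{p^{j(\iota)}}$. So Ryser's formula for the permanent \cite{Ryser} gives
$$\sum_{S\subseteq J}(-1)^{|J\setminus S|}\Big(\sum_{\iota\in S}w_\iota\Big)^{p^s-1}=\sum_{\varpi\in\mathrm{Sym}(J)}\prod_{\iota\in J}w_\iota^{p^{j(\varpi\iota)}}.$$
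Put $w_\iota=z_\iota X^{p^{j(\iota)}}$, and call the resulting polynomial $G_z(X)$. By (1) and the left-hand side, $G_z(t)$ is reached from the $z_\iota$ and any $t\in U$ in boundedly many steps.

On the right-hand side, the term of $\varpi$ has degree at most
$$\sum_\iota p^{j(\iota)+j(\varpi\iota)}\le\sum_\iota p^{2j(\iota)}=\frac{p^{2s}-1}{p+1}=:d.$$
Equality holds in the displayed inequality exactly when $\varpi$ preserves $j$, and there are $((p-1)!)^s\equiv\pm1\pmod p$ such permutations. So the coefficient of $X^d$ in $G_z$ is $\pm\prod_\iota z_\iota^{p^{j(\iota)}}$.

Let $G_1$ be the polynomial obtained when all $z_\iota$ are $1$. Then $G_zG_1^p$ has degree at most $p^{2s}-1$. For $V\subseteq U$ of dimension $2s$, (\ref{eq-sums}) gives
$$\sum_{t\in V}G_z(t)G_1(t)^p\Big/\sum_{t\in V}G_1(t)^{p+1}=\prod_{\iota\in J}z_\iota^{p^{j(\iota)}}.$$
Finally, take $z_{(j,1)}=y_j^{p^{s-1-j}}$, and let all other $z_\iota$ be $1$.
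\end{proof}

Assume the hypotheses of Theorem \ref{thm-large}. By Lemmas \ref{lem-code} and \ref{lem-sizes}, there is a definable copy of $([0,N),+,\times)$ for every small $N$. Any data of small length, such as a list of polynomials over $\Fp$, can be written on it using parameters. We can also quantify over all sequences of length $N$ taken from a member of a uniformly definable family of small sets. This gives the following principle.
\begin{quote}
$(*)$ A function computed by a small number of definable steps is definable, provided that the intermediate values lie in a small set that is uniformly definable from the input.
\end{quote}

\begin{lemma}\label{lem-eval}
Assume the hypotheses of Theorem \ref{thm-large}. Let $D$ be small, and let $(B_x)$ be a uniformly definable family of small sets. Then the evaluation of difference polynomials over $\Fp$ of size at most $D$, at tuples from $B_x$, is uniformly definable. So is the family $R_D(x)$.
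\end{lemma}
\begin{proof}
By Lemma \ref{lem-sizes}, there is a definable subspace $U$ of any small dimension. By Lemma \ref{lem-gamma}(1) and $(*)$, the map $(i,y)\mapsto\phi^i(y)$ is definable for $i$ in any small interval.

By Lemma \ref{lem-gamma}(2), the values on $B_x$ of the ordinary polynomials of degree at most $s$ lie in
$$\phi^{1-s}\big(\Gamma^{\kappa+1}(U\cup B_x\cup\{1\})\big).$$
By $(*)$, their evaluation is definable. Apply this to $B_x\cup\{y\}$. It follows that the roots $y$ of the non-zero polynomials $f(\bar x,T)$, with $\bar x$ from $B_x$ and $f$ ordinary of degree at most $s$, form a uniformly definable small set.

It remains to define $(i,y)\mapsto\sigma^i(y)$ for small $i$. As $\sigma^a=\phi^b$, we may assume $0\le i<a$. Put $\Sigma=1+\sigma+\dots+\sigma^{a-1}$. With $\beta_0$ as in the proof of Lemma \ref{lem-interp}, every element of $F$ has the form $c\beta_0+\sigma(w)-w$ with $c\in F_0$, and
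$$\Sigma\big(c\beta_0+\sigma(w)-w\big)=c\,\Sigma(\beta_0)+\phi^b(w)-w.$$
Hence $\Sigma$ is definable, and the power sums $s_j=\Sigma(y^j)$ with $j<2a$ form a small set that is uniformly definable from $y$.

Put $y_i=\sigma^i(y)$. The determinant with rows $(s_i,\dots,s_{i+a})$ for $i<a$, and last row $(1,T,\dots,T^a)$, equals
$$\prod_{i<j<a}(y_i-y_j)^2\prod_{i<a}(T-y_i).$$
So there is a uniformly definable family of small sets $C_y$ such that $y_0,\dots,y_{a-1}\in C_y$ whenever these elements are distinct. As $a\le n$, they are distinct when $y$ generates $F$ over $\Fp$.

More than half of the elements of $F$ are generators, so every $y$ is a sum $y'+y''$ of two generators. We can therefore define $\sigma^i(y)$ by quantifying over $y'$, $y''$ and initial segments of their $\sigma$-orbits inside $C_{y'}$ and $C_{y''}$.
\end{proof}

\subsection{Elimination of quantifiers}

A \emph{small formula} is an internal formula of rings over $\Fp$ of small length, with exponents written in unary. It is interpreted in $\Omega$. The degree of a Zariski closed set is the sum of the degrees of its components.

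\begin{fact}\label{fact-heintz}(\cite{Heintz,HS})
Quantifiers can be eliminated in algebraically closed fields with a bound on the degrees that is an elementary function of the length of the formula. So every small formula is equivalent to a small quantifier-free one. A closed subset of $\Omega^N$ cut out by polynomials of degree at most $\delta$ has degree at most $\delta^N$. A closed set of degree at most $\delta$ is cut out by polynomials of degree at most $\delta$.
\end{fact}

The following estimate takes the place of the Lang--Weil bound.

\begin{lemma}\label{lem-fix}
Let $\Psi$ be the endomorphism $(w_i)\mapsto(w_{\nu(i)}^{p^{e_i}})$ of affine $N$-space over $\overline{\mathbb F}_p$, where $\nu$ is a permutation and all $e_i\ge1$. Suppose that $\Psi^L$ is the $q^L$-th power map, for some $L\geq1$ and real $q$. Let $W$ be an irreducible closed set of dimension $d$ with $\Psi(W)=W$, cut out by $r$ polynomials of degree at most $\delta$. Then $\Psi$ has at least $q^d-Bq^{d-1/2}$ fixed points on $W$, where $B=6\cdot2^r(r\delta+3)^{N+1}$.
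\end{lemma}
\begin{proof}
The map $\Psi$ extends to a finite bijective endomorphism of $(\mathbb P^1)^N$ with zero differential. Apply the Lefschetz--Verdier formula to the constant sheaf on $W$, extended by zero. At a fixed point where the differential vanishes, the local term is the trace on the stalk \cite[Theorem 2.1.3]{Var}. So the number of fixed points on $W$ is $\sum_i(-1)^i\operatorname{tr}(\Psi^*\mid H^i_c(W,\mathbb Q_\ell))$.

Now $\Psi^L$ is the Frobenius endomorphism of $W$ over $\mathbb F_{q^L}$. By \cite{Del}, the eigenvalues of $\Psi^*$ on $H^i_c$ have absolute value at most $q^{i/2}$. The space $H^{2d}_c$ is a line, with eigenvalue of absolute value $q^d$. The sum of the Betti numbers is at most $B$ by \cite{Katz}.
\end{proof}

For later use we compare two fields. Let $(F',\sigma')$ be a pseudofinite difference field over the same ultrafilter, with the same $p$, the same $h$, and the same small integers in Lemma \ref{lem-rel}. Suppose that $|F'|$ is not small. We mark its data with primes, and extend $\sim_D$ to tuples from the two fields. The main case is $F'=F$.

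\begin{lemma}\label{lem-qe}
For every formula $\varphi$ there is a small $D$ such that, whenever $x\sim_Dx'$, we have $(F,\sigma)\models\varphi(x)$ if and only if $(F',\sigma')\models\varphi(x')$.
\end{lemma}
\begin{proof}
We argue by induction on $\varphi$, the atomic case being clear. By symmetry, it suffices to prove the following. For every small $D$ there is a small $D'$ such that, if $x\sim_{D'}x'$ and $y\in F$, then $xy\sim_Dx'y'$ for some $y'\in F'$. All small bounds below depend only on $D$, $h$ and the length of $x$.

Put $\pi=\phi^k=\tau^a\phi^{-b_1}$, so that $F$ is the fixed field of $\pi$. Write $\mathbf x=(x,\tau x,\dots,\tau^{a-1}x)$. On $F$, the map $\tau$ is a small power of $\sigma$. Conversely, every small power of $\sigma$ has the form $\tau^i\phi^j$ with $0\le i<a$ and $j$ small. So in the definitions of $R_D$ and $\sim_D$ we may replace difference polynomials by ordinary polynomials of degree at most $D$ in the first $a$ translates under $\tau$. As $D$ ranges over the small integers, each version of $\sim_D$ is refined by the other. We use the new version.

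\emph{Step 1: a closed set describing $R_D(xy)$.} Let $S\subseteq\Omega$ be the set of roots of all non-zero polynomials $f(\mathbf x,\mathbf y,T)$ with $\deg f\le D$. Thus $R_D(xy)=S\cap F$. Form $S_1$ by adding to $S$ the inverses of all non-zero values of polynomials over $\Fp$ of degree at most $2D$ in the elements $\tau^i\alpha$, for $i<a$ and $\alpha\in S$. Both sets are small and stable under $\pi$. Put
$$z=(\tau^i\alpha)_{i<a,\ \alpha\in S_1}\in\Omega^N.$$

Let $Z\subseteq\Omega^N$ be defined by all equations over $\Fp$ of degree at most $2D+1$ that $z$ satisfies, together with the equations setting the coordinates indexed by $x$ equal to $\mathbf x$. Define $Z'$ in the same way, with $\mathbf x'$ in place of $\mathbf x$. Because of the inverses, every point of $Z'$ satisfies the same equations and inequations of degree at most $2D$ as $z$ in the coordinates indexed by $S$.

Define commuting bijections $s$ and $\Theta$ of $\Omega^N$ by
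$$(sw)_{i,\alpha}=w_{i,\pi\alpha},\qquad(\Theta w)_{i,\alpha}=w_{i+1,\alpha}\ \ (i<a-1),\qquad(\Theta w)_{a-1,\alpha}=\phi^{b_1}(w_{0,\pi\alpha}).$$
They are Zariski homeomorphisms defined by small formulas, and they commute with $\tau$ and $\tau'$. We have $\Theta z=\tau z$ and $\Theta^a=\phi^{b_1}s$. Hence $\Psi=\Theta^{-1}\tau$ satisfies
$$\Psi z=z,\qquad\Psi^a=s^{-1}\pi.$$
Likewise $\Psi'=\Theta^{-1}\tau'$ satisfies $\Psi'^a=s^{-1}\pi'$. Let $M$ be the order of $s$, which is small.

\emph{Step 2: an irreducible subset stable under $\Psi$.} As $Z$ is defined over $F$, it is stable under $\Psi^{aM}=\pi^M$. So $W_0=\bigcap_{0\le j<aM}\Psi^j(Z)$ is stable under $\Psi$, and it contains $z$. The entries of $\tau^j\mathbf x$ are obtained from those of $\mathbf x$ by small powers of $\phi$. Hence $W_0$ is cut out by polynomials of small degree, and it is defined by a small formula with parameters $\mathbf x$.

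Let $W_{i+1}$ be the intersection of the irreducible components of $W_i$ that contain $z$. It is again stable under $\Psi$. Either $W_{i+1}$ is irreducible, or its local dimension at $z$ is less than that of $W_i$. So $W=W_{N+1}$ is irreducible, and $z\in W\subseteq Z$.

Consider all chains $W_0\supseteq V_1\supseteq\dots\supseteq V_{N+1}$ in which each term is an intersection of components of the preceding one and $V_{N+1}$ is irreducible. Let $\mathcal Y$ be the collection of non-empty unions of sets $s^jV_{N+1}$, each union coming from a single chain. By Fact \ref{fact-heintz}, each step of a chain raises the degree to at most the power $N$. So all these sets have degree at most some small $\delta$.

Define the \emph{code} of a closed set of degree at most $\delta$ to be the reduced echelon basis of the space of polynomials of degree at most $\delta$ that vanish on it. Taking codes commutes with $\tau$ and $\pi$. Inclusion, irreducibility and being a component are expressed by small formulas in the codes. The codes of the members of $\mathcal Y$ therefore form a hyperfinite set defined by a small formula over $\mathbf x$.

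By Fact \ref{fact-heintz}, there is a small $D_1$ such that every entry of every such code is a root of a non-zero polynomial $f(\mathbf x,T)$ with $\deg f\le D_1$. So a member of $\mathcal Y$ is stable under $\pi$ if and only if its code has entries in $R_{D_1}(x)$. The same formulas over $\mathbf x'$ define a collection $\mathcal Y'$, and the same holds for it with $\pi'$ and $R_{D_1}(x')$.

\emph{Step 3: transfer to $F'$.} Choose a small $D'$ so large that a bijection witnessing $x\sim_{D'}x'$ preserves all the small formulas used in this step, when they are applied to elements of $R_{D_1}(x)$ and their images under $\tau$. This is possible by Fact \ref{fact-heintz}. Acting on codes, the bijection matches the $\pi$-stable members of $\mathcal Y$ with the $\pi'$-stable members of $\mathcal Y'$, and it preserves inclusion.

From $\Psi W=W$ we get $\tau W=\Theta W$ and $\pi W=sW$. Let $Y=\bigcup_js^jW$, and let $M_0$ be its number of components, a divisor of $M$. Then $\tau Y=\Theta Y$, and $Y$ is stable under $\pi$, but no proper non-empty union of its components is stable under $\pi$.

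Let $Y'$ be the matching member of $\mathcal Y'$. It is the union of $M_0$ distinct translates $s^jW'$ of an irreducible set $W'\subseteq Z'$, and $\tau'Y'=\Theta Y'$. Moreover, $\pi'$ permutes its components transitively, since a proper $\pi'$-stable union of them could be transferred back to $F$.

Thus $\Psi'W'=s^tW'$ for some $t$, which is determined modulo $M_0$. Then $\pi'W'=s^{1+at}W'$, so $1+at$ is prime to $M_0$ by transitivity. By the Chinese remainder theorem, we may take $t$ divisible by every prime that divides $M$ but not $M_0$. Then $1+at$ is prime to $M$.

\emph{Step 4: the element $y'$.} The map $s^{-t}\Psi'$ preserves $W'$. It permutes the coordinates and raises each of them to the power $p^{e'}$ or $p^{e'-b_1}$, and its $aM$-th iterate is $\pi'^M$. So Lemma \ref{lem-fix} applies with $q=|F'|^{1/a}$. As $B$ is small and $q$ is not, there is $z'\in W'$ with
$$\tau'z'=s^t\Theta z',\qquad\text{and hence}\qquad\pi'z'=s^{1+at}z'.$$

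For $\alpha\in S$ put $\alpha'=z'_{0,\alpha}$. These elements are distinct, and $\pi'(\alpha')=(\pi^{1+at}\alpha)'$. Since $1+at$ is prime to $M$, we have $\alpha'\in F'$ if and only if $\alpha\in F$. For such $\alpha$, the first equation gives $z'_{i,\alpha}=\tau'^i(\alpha')$ for all $i<a$. In particular we obtain an element $y'\in F'$.

The factorisation of each $f(\mathbf x,\mathbf y,T)$ into linear factors is expressed by equations and inequations of degree at most $2D$. So the $\alpha'$ are exactly the roots of the non-zero polynomials $f(\mathbf x',\mathbf y',T)$ with $\deg f\le D$. Therefore $\alpha\mapsto\alpha'$, restricted to $S\cap F$, witnesses $xy\sim_Dx'y'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-large}]
(1) Definable sets have the stated form by Lemma \ref{lem-qe}. Conversely, a union of classes is specified by a small list of tables. Each table records, for some enumeration of $R_D(xc)$, the positions of $x$ and $c$ and the equations of size at most $D$ that hold. Write this list on a definable copy of arithmetic. By Lemma \ref{lem-eval}, a formula can say that some enumeration of $R_D(xc)$ agrees with some table in the list.

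(2) Let $X\subseteq F$ be defined over $c$, and choose $D$ as in (1). We follow the proof of Lemma \ref{lem-qe} with $F'=F$, $x=x'=c$, $W'=W$ and $t=0$. The singletons in $\mathcal Y$ are defined by a small formula over $\mathbf c$. So there is a small $D_2$, independent of $y$, such that $W=\{z\}$ implies $y\in R_{D_2}(c)$.

If $X$ is not small, choose $y\in X\setminus R_{D_2}(c)$. Then $\dim W\ge1$, and Lemma \ref{lem-fix} gives at least $\frac12|F|^{1/a}$ fixed points $z'$. Each of them yields an element $y'\in X$. The point $z'$ is determined by the map $\alpha\mapsto\alpha'$ on $S$, and the image of this map is determined by $y'$. So each $y'$ arises at most $|S|!$ times, which proves the bound.

A definable linear order would have an initial segment of size $\lfloor|F|^{1/(2a)}\rfloor$, which violates both alternatives.
\end{proof}

\section{The class $\mathcal S$}\label{sec5}

We now take $\sigma=\Frob_p$ and $k\geq p$, so that $h=p$ and $a=1$. In this case the parameters in the previous section can be quantified away.

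Indeed, $\Fp$ is the fixed field and $(\sigma-1)F$ is the kernel of $\Tr$. So $\Gamma$ and the coding of relations in Lemma \ref{lem-code} need no fixed parameters. For standard $j$, consider the $\emptyset$-definable family of subspaces
$$U_\theta=\Gamma^{2j+1}(\{\theta_1,\dots,\theta_j\}).$$
All of them have size bounded by a tower of standard length over $p$. By Lemma \ref{lem-code}, some of them have at least $\exp_j(p)$ elements, provided that $k\geq2\exp_j(p)$. Given a definable sequence indexed by $U_\theta$, a formula can check that it is a correct computation, whatever parameters were used to define it. So we can assert the existence of such a computation without parameters.

\subsection{Elementary invariants}

Put $N_j=\exp_j(p)$ and $g_j=\gcd(k,N_j!)$. Recall that a relation on integers is \emph{elementary recursive} if it is decidable in time bounded by a fixed tower of exponentials.

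\begin{theorem}\label{thm-inv}
For every sentence $\varphi$ of difference rings there are $j$ and an elementary recursive relation $E$ such that
$$(\mathbb F_{p^k},\Frob_p)\models\varphi\iff E(p,g_j)$$
for all primes $p$ and all $k\ge N_j$. Conversely, for every $j$ and every elementary recursive $E$ there are $\varphi$ and $j'$ such that this equivalence holds for all $p$ and all $k\ge N_{j'}$.
\end{theorem}
\begin{proof}
We first claim that, for some $j$, the truth of $\varphi$ for $k\ge N_j$ depends only on $(p,g_j)$. Otherwise, choose a pair of counterexamples for each $j$ and take ultraproducts $F$ and $F'$. The integers $k$ and $k'$ are not small, and they have the same small divisors. So for every small $D$, the set $R_D(\emptyset)$ is the same subset of $\Omega$ for both fields. This contradicts Lemma \ref{lem-qe}, whose proof does not need $h$ to be infinite.

For $g$ dividing $N_j!$, we can now decide $E(p,g)$ by evaluating $\varphi$ in the field of degree $g(N_j!+1)$ over $\Fp$. This takes elementary time.

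For the converse, take a Turing machine that decides $E(p,g_j)$ from $p$ and the list of divisors $d\le N_j!$ of $k$. Its running time can be bounded by a tower over $p$. Let $\varphi$ say that some $U_\theta$, from a large enough family, has dimension at least $N_j!$ and carries a coded linear order and a coded accepting run on the correct input.

The correctness of the input is expressible. The number $p$ is the size of the fixed field. A number $d\le N_j!$ divides $k$ if and only if some $y$ has a $\sigma$-orbit of size exactly $d$, and such an orbit lies in $\Gamma^\kappa(U_\theta\cup\{y\})$ by Lemma \ref{lem-gamma}. All the codes needed exist once $k\ge N_{j'}$ for a suitable $j'$.
\end{proof}

\noindent\emph{Remark:} It follows that the sets of the form $\{p:(\mathbb F_{p^k},\Frob_p)\models\varphi\text{ for all large }k\}$ are exactly the elementary recursive sets of primes.

\subsection{Coarse dimension}

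The class $\mathcal S$ of \cite{Zou} consists of the ultraproducts of the fields $(\mathbb F_{p^{k_p}},\Frob_p)$ over all primes, where $k_p$ exceeds a bound built from the constants of \cite{CDM}. The coarse dimension of a definable set $X$ is the standard part of $\log|X|/\log|F|$. The coarse dimension $\pmb\delta(y/c)$ of a type is the infimum over its formulas.

The bound on $k_p$ exceeds the reciprocal of the density of $(\sigma-1)F$, so $k\ge p$. Moreover, $|F|$ is not small. Otherwise Theorem \ref{thm-small} would give a definable set of coarse dimension $1/2$, contrary to \cite[Theorem 2.1]{Zou}. So Theorem \ref{thm-large} describes the definable sets in every member of $\mathcal S$.

\begin{corollary}\label{cor-dim}
Let $(F,\sigma)\in\mathcal S$, let $c$ be a finite tuple, and let $y\in F$. Then $\pmb\delta(y/c)=0$ if $y\in R_D(c)$ for some small $D$, and $\pmb\delta(y/c)=1$ otherwise. There are $c$ and $y$ such that $\pmb\delta(y/c)=0$ and $y$ is transformally transcendental over $c$.
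\end{corollary}
\begin{proof}
Suppose $y$ lies in no $R_D(c)$ with $D$ small. The proof of Theorem \ref{thm-large}(2) shows that every $c$-definable set containing $y$ has at least $|F|/D$ elements for some small $D$. So $\pmb\delta(y/c)=1$.

Suppose $y\in R_D(c)$. By Lemma \ref{lem-eval} there is a definable computation, indexed by some $U_\theta$, which obtains the coefficients of a non-zero polynomial from $c$ and $\Fp$ by ring operations and checks that it vanishes at $y$. Quantifying over all parameters gives a $c$-definable set containing $y$. These computations have uniformly small length, so this set lies in $R_{D'}(c)$ for some small $D'$. Hence $\pmb\delta(y/c)=0$.

For the last statement, choose $c$ such that the elements $1/(c-t)$, $t\in\Fp$, are linearly independent. Their span is $c$-definable and has $p^p$ elements, so it has coarse dimension zero. A non-zero standard difference polynomial in one variable has at most $p^C$ roots, with $C$ standard. By saturation, the span contains an element that is transformally transcendental over $c$.
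\end{proof}

\subsection{Further remarks}
\begin{enumerate}
\item By additivity of coarse dimension, Corollary \ref{cor-dim} computes it on all types over finite sets. It is the transcendence degree with respect to polynomials of small degree. The agreement with transformal transcendence degree, proved in \cite{HHYZ} for quantifier-free types, therefore does not extend to complete types.
\item Theorem \ref{thm-dich} has no restriction, but Theorems \ref{thm-small} and \ref{thm-large} assume $p\le n$. The remaining fields of infinite height have characteristic zero and an automorphism of order less than $p$. Ultraproducts of $(\mathbb F_{p^n},\Frob_p)$ with $n$ infinite and much smaller than $p$ are examples. There the $\Fp$-span of a small set need not be small, and we do not know a description of the definable sets.
\end{enumerate}

\end{document}
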